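\documentclass[a4paper]{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RS}{\mathcal{R}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dheight}{\operatorname{dh}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dem}{\operatorname{dem}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\dbl}{\mathsf{dbl}}
\newcommand{\mg}{\mathsf{g}}
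\newcommand{\tj}[4]{#1 \vdash^{#2} #3 : #4}
\newcommand{\decl}[3]{#1 \xrightarrow{#2} #3}
\newcommand{\args}{A_1 \times \cdots \times A_n}
\newcommand{\inter}[2]{\llbracket #1 : #2 \rrbracket}
\newcommand{\rn}[1]{\textup{(\textsf{#1})}}

\title{Typed Polynomial Interpretations\\ and Labelled Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Hofmann and Moser states that a potential-based typing of a
term rewrite system induces a typed polynomial interpretation that orients
the system and bounds its innermost runtime complexity. We give a short
proof that needs no auxiliary operational semantics: a typing derivation
yields a labelling of the term, and each rewrite step lowers the total cost
of the labels by at least one. We obtain the complexity bound for all
annotated signatures. We obtain orientation whenever potentials are monotone
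under subtyping, a property that the original proof uses but does not state
as a hypothesis. Without it the orientation claim is false. It becomes true
for all signatures if the interpretation is minimised over subtypes.
\end{abstract}

\section{Introduction}
\label{Introduction}

Runtime bounds for first-order programs are often inferred either from types
or from interpretations. The first approach builds on amortised
analysis~\cite{Tarjan}. Hofmann and Jost~\cite{HJ03} recorded linear
potentials in annotated types, and Hoffmann and Hofmann~\cite{HH10} extended
this to polynomial potentials; see~\cite{HJ22} for a survey
and~\cite{GCLHH} for a recent account in dependent type theory. The second
approach comes from termination analysis in rewriting. It includes
restricted polynomial interpretations~\cite{BCMT} and tuple
interpretations~\cite{KV}.

Hofmann and Moser~\cite{HM14} connected the two approaches. Their main result
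\cite[Theorem~5.1]{HM14} says that the potential of a well-typed rewrite
system, read as an interpretation, orients every rule, and that polynomial
bounds on this interpretation carry over to the innermost runtime
complexity. The proof introduces a small-step semantics with environments,
bounds the potential of typed terms by an induction on typing derivations,
and then establishes soundness by a nested induction on evaluation and
typing. The analysis was later extended to multivariate
potentials~\cite{HM15}. Moser and Schneckenreither~\cite{MS20} automated it
for unrestricted rewrite systems. They simplify the setting by using the
standard rewrite relation, but they define potentials for normal forms and
aim at the complexity bound. We know of no later proof of the orientation
theorem. The idea of our proof is already visible in a small example, to
which we return in later sections.

\begin{example}
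\label{ex:1}
The term rewrite system (TRS) $\RS_1$ doubles a natural number.
\begin{equation*}
  1\colon\ \add(\zero,y) \to y \qquad
  2\colon\ \add(\suc(x),y) \to \suc(\add(x,y)) \qquad
  3\colon\ \dbl(x) \to \add(x,x)
\end{equation*}
In $\dbl(\suc^n(\zero))$, put two credits on $\dbl$ and one on each $\suc$.
Rule~3 spends one credit and leaves one on $\add$. It copies the argument,
but only the first copy needs credits. Rule~2 spends the credit on an $\suc$,
and rule~1 spends the credit on $\add$. Hence there are at most $n+2$ steps.
\end{example}

We show that every well-typed TRS works in this way. The proof consists of
the following observations.
\begin{itemize}
\item A typing derivation determines a labelling of the symbols of the term
  by type declarations. The structural rules leave the labels untouched, and
  composition plugs labelled terms together (Lemma~\ref{l:label}).
\item A rewrite step replaces a labelled subterm by one that is cheaper by at
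  least one (Lemma~\ref{l:step}).
\item The interpretation of a term is the cost of its canonical labelling. If
  potentials are monotone under subtyping, no labelling is cheaper
  (Lemma~\ref{l:least}).
\end{itemize}
There is one induction on typing derivations, and it involves neither
potentials nor evaluation. Orthogonality is needed only in the form of
left-linearity, and the TRS need not be completely defined.

The condition in the last item calls for a comment. The proof
in~\cite{HM14} uses it for all ground terms, while the definitions there
guarantee it only for values. In fact the orientation claim is false as
printed (Proposition~\ref{p:counter}), so it cannot be proved without an
amendment. Theorem~\ref{t:main} proves it under just the property that the
original argument invokes. The same theorem proves the complexity claim with
no added hypothesis, and orients every well-typed TRS by a minimised version
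of the interpretation.

The definitions in Sections~\ref{TypedTRS} and~\ref{AnnotatedTypes} are those
of~\cite{HM14}, apart from the name we give to monotonicity. We also owe to
that paper Lemma~\ref{l:add}, which we reprove, and the way the potential of
a redex is split along the left-hand side. Canonical labellings correspond to
the footprints of~\cite{MS20}. Storing credits at positions is the banker's
view of amortisation~\cite{Tarjan}, and absorbing subtyping into a
syntax-directed description is a standard device~\cite[Chapter~16]{Pierce}.
The use of labels recalls semantic labelling~\cite{Zantema}, and comparing
weights together with variable occurrences recalls the Knuth--Bendix
order~\cite{BN98}. No result from these works is used in the proofs.

\medskip
Section~\ref{TypedTRS} fixes notation for rewriting, and
Section~\ref{AnnotatedTypes} recalls the type system.
Section~\ref{Labelled} introduces labelled terms and contains the core of the
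argument. Section~\ref{TypedPI} derives the main theorem and gives the
counterexample. Section~\ref{Conclusion} concludes.

\section{Typed Term Rewrite Systems}
\label{TypedTRS}

We fix a finite set of \emph{sorts}, the unannotated types of~\cite{HM14},
and a finite set of many-sorted function symbols, divided into
\emph{constructors} and \emph{defined symbols}. Terms, substitutions and
rules respect sorts. We write $\Var(t)$ for the set of variables of $t$ and
$|t|$ for its number of symbols. A \emph{value} is a ground term built from
constructors. As in~\cite{HM14}, all substitutions are \emph{normalised}: they
replace the variables in question by values.

Throughout, $\RS$ is a left-linear constructor TRS. Thus $\RS$ is a finite set
of rules $l \to r$ with $l = f(l_1,\dots,l_n)$, where $f$ is defined, the
$l_i$ consist of constructors and variables, no variable occurs twice in $l$,
and $\Var(r) \subseteq \Var(l)$. We write $s \to t$ if $t$ arises from $s$ by
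replacing a subterm $l\sigma$ by $r\sigma$, for a rule $l \to r$ and a
normalised substitution $\sigma$. This is the innermost rewrite relation
of~\cite{HM14}.

\begin{definition}
The \emph{derivation height} $\dheight(t)$ is the supremum of the lengths of
the rewrite sequences from $t$. A term is \emph{basic} if its root is its only
occurrence of a defined symbol. The \emph{runtime complexity} of $\RS$ is
\begin{equation*}
  \rc_\RS(n) := \sup\{\dheight(t) \mid t \text{ is basic and } |t| \leqslant n\}.
\end{equation*}
\end{definition}

Since redexes are ground, only ground basic terms contribute to $\rc_\RS$.

\section{Annotated Types}
\label{AnnotatedTypes}

Let $\K$ be either $\mathbb{Q}_{\geqslant 0}$ or $\N$. In~\cite{HM14}
annotations may be rational, while interpretations are taken over $\N$; our
proofs apply to both choices. An \emph{annotation} is a vector
$\vec q = (q_1,q_2,\dots)$ over $\K$ with finitely many non-zero entries. A
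number $a$ also stands for $(a,0,0,\dots)$. An \emph{annotated type}, or
\emph{type} for short, is a sort together with an annotation. Types of the
same sort are added and compared entrywise, and $0$ denotes the type with zero
annotation. Sums express the sharing relation of~\cite{HM14}, and
$D \geqslant C$ means that $D$ is a subtype of $C$. A term is only ever paired
with types of its own sort.

\begin{definition}
A \emph{declaration} for an $n$-ary symbol $f$ has the form
$\decl{\args}{p}{C}$. Here $A_1,\dots,A_n$ and $C$ annotate the argument and
result sorts of $f$, and $p \in \K$ is the \emph{cost}. An \emph{(annotated)
signature} $\FS$ assigns to each $f$ a set $\FS(f)$ that contains exactly one
declaration for each result type $C$. Constructors must obey
\emph{superposition}: the componentwise sum of two declarations in $\FS(c)$
belongs to $\FS(c)$.
\end{definition}

Closure under scaling is also required in~\cite{HM14}; we shall not need it.

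\begin{definition}
\label{d:potential}
The \emph{potential} of a ground term at type $C$ is given by
\begin{equation*}
  \Phi(f(t_1,\dots,t_n) : C) := p + \Phi(t_1 : A_1) + \dots + \Phi(t_n : A_n),
\end{equation*}
where $\decl{\args}{p}{C} \in \FS(f)$. A ground term is \emph{monotone} if each
of its subterms $u$ satisfies $\Phi(u : D) \geqslant \Phi(u : C)$ whenever
$D \geqslant C$. The signature is \emph{monotone} if all ground terms are.
\end{definition}

\begin{lemma}
\label{l:add}
If $v$ is a value, then $\Phi(v : A+B) = \Phi(v : A) + \Phi(v : B)$. In
particular $\Phi(v : 0) = 0$, and values are monotone.
\end{lemma}
\begin{proof}
Let $v = c(v_1,\dots,v_n)$. By superposition and uniqueness, the declaration
of $c$ for $A+B$ is the sum of those for $A$ and for $B$. The equation follows
by induction on $v$. For monotonicity write $D = C + (D - C)$ and note that
potentials are non-negative.
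\end{proof}

Superposition also shows that the cost and the argument types of a constructor
grow weakly with its result type. If the same is true of the defined symbols,
then an induction on terms shows that $\FS$ is monotone.

\begin{example}[continued from Example~\ref{ex:1}]
\label{ex:2}
We use the single sort $\Nat$ and declare, for every annotation $\vec q$,
\begin{align*}
  \zero &\colon \decl{}{0}{\Nat^{\vec q}}, &
  \add &\colon \decl{\Nat^{\vec q+1} \times \Nat^{\vec q}}{1}{\Nat^{\vec q}},\\
  \suc &\colon \decl{\Nat^{\vec q}}{q_1}{\Nat^{\vec q}}, &
  \dbl &\colon \decl{\Nat^{2\vec q+1}}{2}{\Nat^{\vec q}}.
\end{align*}
This signature is monotone by the criterion above, and
$\Phi(\dbl(\suc^n(\zero)) : \Nat^{\vec q}) = 2 + (2q_1+1)n$.
\end{example}

A \emph{context} $\Gamma$ maps finitely many variables to types. A comma
denotes disjoint union, and we put $\Gamma(x) := 0$ outside the domain of
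$\Gamma$. Figure~\ref{fig:rules} lists the rules for judgements
$\tj{\Gamma}{p}{t}{C}$.

\begin{figure}[t]
\begin{gather*}
  \frac{}{\tj{x:A}{0}{x}{A}}\ \rn{var}
  \qquad
  \frac{\decl{\args}{p}{C} \in \FS(f)}
       {\tj{x_1:A_1,\dots,x_n:A_n}{p}{f(x_1,\dots,x_n)}{C}}\ \rn{fun}
  \\[2ex]
  \frac{\tj{x_1:A_1,\dots,x_n:A_n}{p_0}{f(x_1,\dots,x_n)}{C}
        \qquad \tj{\Gamma_i}{p_i}{t_i}{A_i} \quad (1 \leqslant i \leqslant n)}
       {\tj{\Gamma_1,\dots,\Gamma_n}{p_0+\dots+p_n}{f(t_1,\dots,t_n)}{C}}\ \rn{comp}
  \\[2ex]
  \frac{\tj{\Gamma,x:A,y:B}{p}{t[x,y]}{C}}
       {\tj{\Gamma,z:A+B}{p}{t[z,z]}{C}}\ \rn{share}
  \qquad
  \frac{\tj{\Gamma}{p}{t}{C}}{\tj{\Gamma,x:A}{p}{t}{C}}\ \rn{weak}
  \\[2ex]
  \frac{\tj{\Gamma}{p}{t}{C} \qquad p' \geqslant p}
       {\tj{\Gamma}{p'}{t}{C}}\ \rn{relax}
  \\[2ex]
  \frac{\tj{\Gamma,x:B}{p}{t}{C} \qquad A \geqslant B}
       {\tj{\Gamma,x:A}{p}{t}{C}}\ \rn{sub-l}
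  \qquad
  \frac{\tj{\Gamma}{p}{t}{D} \qquad D \geqslant C}
       {\tj{\Gamma}{p}{t}{C}}\ \rn{sub-r}
\end{gather*}
\caption{The type system of~\cite{HM14}. The variables $x_i$ in \rn{comp} and
$x$, $y$ in \rn{share} are fresh.}
\label{fig:rules}
\end{figure}

\begin{definition}
\label{d:welltyped}
The TRS $\RS$ is \emph{well-typed} if the following holds for every rule
$f(l_1,\dots,l_n) \to r$ and every declaration
$\decl{\args}{p}{C} \in \FS(f)$. Whenever $\Delta$ is a context on the
variables of the left-hand side and $\tj{\Delta}{k_i}{l_i}{A_i}$ is derivable
for $i = 1,\dots,n$, the judgement
\begin{equation*}
  \tj{\Delta}{p-1+k_1+\dots+k_n}{r}{C}
\end{equation*}
is derivable as well.
\end{definition}

\section{Labelled Terms}
\label{Labelled}

The only information we need from a typing derivation is which declaration it
uses at each position of the term.

\begin{definition}
\emph{Labelled terms} and their types are defined inductively.
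\begin{enumerate}
\item A variable $x$ with a label $A$, written $x^A$, is a labelled term of
  type $A$.
\item Let $\delta \in \FS(f)$ be the declaration $\decl{\args}{p}{C}$. If each
  $\hat t_i$ is a labelled term of some type $\geqslant A_i$, then
  $f^\delta(\hat t_1,\dots,\hat t_n)$ is a labelled term of type $C$.
\end{enumerate}
We call $\hat t$ a \emph{labelling of $t$ at $C$} if erasing its labels gives
$t$ and its type is $\geqslant C$. Its \emph{cost} $\cost(\hat t)$ is the sum
of the costs of the declarations at all its positions. Its \emph{demand}
$\dem(\hat t,x)$ on a variable $x$ is the sum of the labels of all occurrences
of $x$.
\end{definition}

Every term $t$ has a \emph{canonical} labelling at $C$, in which all these
inequalities between types are equalities: choose the declarations from the
root downwards. If $t$ is ground, the canonical labelling costs $\Phi(t : C)$.

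\begin{lemma}
\label{l:least}
If $t$ is a monotone ground term, then every labelling of $t$ at $C$ costs at
least $\Phi(t : C)$.
\end{lemma}
\begin{proof}
Let $t = f(t_1,\dots,t_n)$, and let the root be labelled by
$\decl{\args}{p}{D}$, so that $D \geqslant C$. The $i$-th argument is a
labelling of $t_i$ at $A_i$. By induction the cost is at least
$p + \sum_i \Phi(t_i : A_i) = \Phi(t : D) \geqslant \Phi(t : C)$.
\end{proof}

\begin{lemma}
\label{l:label}
If $\tj{\Gamma}{p}{t}{C}$ is derivable, then $t$ has a labelling $\hat t$ at
$C$ such that $\cost(\hat t) \leqslant p$ and
$\dem(\hat t,x) \leqslant \Gamma(x)$ for all variables $x$.
\end{lemma}
\begin{proof}
We use induction on the derivation and consider its last rule.
\begin{enumerate}
\item For \rn{var} and \rn{fun}, take the canonical labelling.
\item For \rn{weak}, \rn{relax}, \rn{sub-l} and \rn{sub-r}, keep the labelling
  of the premise. These rules only loosen the conditions it has to meet.
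\item For \rn{share}, keep the labels and rename $x$ and $y$ to $z$. The
  demands on $x$ and $y$ add up to at most $A+B$.
\item For \rn{comp}, the first premise gives a labelling
  $f^\delta(x_1^{E_1},\dots,x_n^{E_n})$ at $C$ of cost at most $p_0$, with
  $E_i \leqslant A_i$. The other premises give labellings $\hat t_i$ of types
  $\geqslant A_i \geqslant E_i$. Hence $f^\delta(\hat t_1,\dots,\hat t_n)$ is
  a labelling at $C$. It costs at most $p_0+\dots+p_n$, and its demand on $x$
  is at most $\sum_i \Gamma_i(x) = (\Gamma_1,\dots,\Gamma_n)(x)$. \qedhere
\end{enumerate}
\end{proof}

\begin{example}[continued from Example~\ref{ex:2}]
\label{ex:3}
Let $u$ be $\zero$ or a variable. In a labelling of $\suc^m(u)$ at
$\Nat^{\vec q}$, every subterm has a type $\geqslant \Nat^{\vec q}$. By
Lemma~\ref{l:label}, a judgement $\tj{\Delta}{k}{\suc^m(u)}{\Nat^{\vec q}}$
therefore forces
\begin{equation}
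\label{eq:numeral}
  k \geqslant m q_1, \qquad\text{and}\qquad
  \Delta(u) \geqslant \Nat^{\vec q} \ \text{ if $u$ is a variable.}
\end{equation}
In view of \rn{weak}, \rn{relax} and \rn{sub-l}, the TRS $\RS_1$ is thus
well-typed, because the following judgements are derivable:
\begin{gather*}
  \tj{y:\Nat^{\vec q}}{0}{y}{\Nat^{\vec q}}, \qquad
  \tj{x:\Nat^{2\vec q+1}}{1}{\add(x,x)}{\Nat^{\vec q}},\\
  \tj{x:\Nat^{\vec q+1},\,y:\Nat^{\vec q}}{q_1+1}{\suc(\add(x,y))}{\Nat^{\vec q}}.
\end{gather*}
In the second judgement, the two occurrences of $x$ receive the labels
$\Nat^{\vec q+1}$ and $\Nat^{\vec q}$.
\end{example}

We can now follow the labels along a rewrite step.

\begin{lemma}
\label{l:step}
Let $\RS$ be well-typed, let $s$ be ground, and let $s \to t$. For every
labelling $\hat s$ of $s$ at $C$ there is a labelling $\hat t$ of $t$ at $C$
with $\cost(\hat t) \leqslant \cost(\hat s) - 1$.
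\end{lemma}
\begin{proof}
Suppose the step replaces $l\sigma$ by $r\sigma$, where
$l = f(l_1,\dots,l_n)$. Let $\hat u$ be the subterm of $\hat s$ at the position
of this redex, and let its root be labelled by $\decl{\args}{p}{D}$.

Label each $l_i$ canonically at $A_i$, and let $k_i$ be the cost of this
labelling. Each variable $y$ of $l$ occurs once and so receives a single
label $\Delta(y)$. As $l_i$ is linear, we can derive
$\tj{\Delta}{k_i}{l_i}{A_i}$ by applying \rn{var}, \rn{fun} and \rn{comp} along
its labelling, followed by \rn{weak}. The arguments of $\hat u$ are labellings
of the values $l_i\sigma$ at $A_i$. So Lemmas~\ref{l:add} and~\ref{l:least}
give
\begin{equation}
\label{eq:redex}
  \cost(\hat u) \;\geqslant\; p + \sum_{i} \Phi(l_i\sigma : A_i)
  \;=\; p + \sum_{i} k_i + \sum_{y \in \Var(l)} \Phi(y\sigma : \Delta(y)),
\end{equation}
where the equality unfolds Definition~\ref{d:potential} along the $l_i$.

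By well-typedness and Lemma~\ref{l:label}, there is a labelling $\hat r$ of $r$
at $D$ with $\cost(\hat r) \leqslant p-1+\sum_i k_i$ and
$\dem(\hat r,y) \leqslant \Delta(y)$ for all $y$. Replace each leaf $y^E$ of
$\hat r$ by the canonical labelling of $y\sigma$ at $E$. This gives a
labelling $\hat w$ of $r\sigma$ at $D$. By Lemma~\ref{l:add}, the copies of
$y\sigma$ together cost
$\Phi(y\sigma : \dem(\hat r,y)) \leqslant \Phi(y\sigma : \Delta(y))$. Comparing
with~\eqref{eq:redex}, we find $\cost(\hat w) \leqslant \cost(\hat u) - 1$.
Finally, $\hat u$ has type $D$ and $\hat w$ has a type $\geqslant D$. We may
therefore put $\hat w$ in the place of $\hat u$ in $\hat s$, which yields
$\hat t$.
\end{proof}

\section{Typed Polynomial Interpretations}
\label{TypedPI}

We recall the interpretation of \cite[Definition~5.1]{HM14}.

\begin{definition}
\label{d:interpretation}
The \emph{typed polynomial interpretation} $\gamma$ induced by $\FS$ assigns to
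a symbol $f$ and a type $C$ the polynomial
$\gamma(f,C)(x_1,\dots,x_n) := x_1+\dots+x_n+p$ over $\K$, where
$\decl{\args}{p}{C} \in \FS(f)$. Ground terms are evaluated by
\begin{equation*}
  \inter{f(t_1,\dots,t_n)}{C} :=
  \gamma(f,C)\bigl(\inter{t_1}{A_1},\dots,\inter{t_n}{A_n}\bigr).
\end{equation*}
The interpretation \emph{orients} $\RS$ if
$\inter{l\sigma}{C} > \inter{r\sigma}{C}$ for all rules $l \to r$, all
normalised substitutions $\sigma$ and all types $C$.
\end{definition}

Thus $\inter{t}{C} = \Phi(t : C)$ is the cost of the canonical labelling. We
also consider the \emph{minimised} interpretation $\inter{t}{C}_*$, the infimum
of the costs of all labellings of $t$ at $C$. Since arguments are labelled
independently, it obeys the recursion
\begin{equation*}
  \inter{f(t_1,\dots,t_n)}{C}_* =
  \inf \Bigl\{\, p + \sum_i \inter{t_i}{A_i}_* \Bigm|
  \decl{\args}{p}{D} \in \FS(f),\ D \geqslant C \,\Bigr\}.
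\end{equation*}

\begin{theorem}
\label{t:main}
Let $\RS$ be a well-typed left-linear constructor TRS over the signature $\FS$.
\begin{enumerate}
\item For every step $s \to t$ between ground terms and every type $C$, we have
  $\inter{s}{C}_* \geqslant \inter{t}{C}_* + 1$.
\item If $\FS$ is monotone, then also
  $\inter{s}{C} \geqslant \inter{t}{C} + 1$ for every such step. In
  particular, $\gamma$ orients $\RS$.
\item Whether or not $\FS$ is monotone, $\dheight(t) \leqslant \inter{t}{C}$
  for all ground terms $t$ and types $C$. Hence, if for each type $C$ we have
  $\inter{t}{C} \in O(|t|^k)$ on ground basic terms $t$, then
  $\rc_\RS(n) \in O(n^k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{l:step} by taking infima. If $\FS$
is monotone, then the canonical labelling is the cheapest by
Lemma~\ref{l:least}, so the two interpretations coincide. This gives the
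second assertion, as $l\sigma \to r\sigma$ is a step. Costs are non-negative,
so the first assertion also yields
$\dheight(t) \leqslant \inter{t}{C}_* \leqslant \inter{t}{C}$. For the bound on
$\rc_\RS$, fix one type for each of the finitely many sorts.
\end{proof}

The choice $\K = \N$ gives the counterpart of \cite[Corollary~5.1]{HM14}.

\begin{corollary}
\label{c:main}
Let $\RS$ be well-typed with natural annotations and costs. Then the minimised
interpretation takes values in $\N$ and orients $\RS$. If the signature is
monotone, $\RS$ is oriented by a typed polynomial interpretation over $\N$.
\end{corollary}

\begin{example}[continued from Example~\ref{ex:3}]
For $v = \suc^n(\zero)$, rule~3 is oriented by
\begin{equation*}
  \inter{\dbl(v)}{\Nat^{\vec q}} = 2+(2q_1+1)n
  > 1+(q_1+1)n+q_1 n = \inter{\add(v,v)}{\Nat^{\vec q}}.
\end{equation*}
Taking $\vec q = 0$ in Theorem~\ref{t:main}, we recover the bound $n+2$ of
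Example~\ref{ex:1}.
\end{example}

\paragraph{The role of monotonicity}

The remainder of this section compares Theorem~\ref{t:main} with the printed
statement and is not part of its proof. The argument in~\cite{HM14} rests on
Lemma~4.3 there, which for ground $t$ says that $\tj{}{p}{t}{C}$ implies
$p \geqslant \Phi(t : C)$. The last case in the proof of that lemma uses
monotonicity for arbitrary ground terms. Conversely, the lemma implies
monotonicity: for $D \geqslant C$, the canonical labelling at $D$ and
\rn{sub-r} give $\tj{}{\Phi(t : D)}{t}{C}$. So the second assertion of
Theorem~\ref{t:main} covers every signature for which that lemma is true. The
hypothesis cannot be dropped, even if one may change the signature afterwards.

\begin{proposition}
\label{p:counter}
There is a well-typed, orthogonal and completely defined constructor TRS that
is oriented neither by its induced interpretation, nor by the typed polynomial
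interpretation over $\N$ of any other signature.
\end{proposition}
\begin{proof}
Let $\RS_2$ consist of the following rules. Each triple of numerals matches
exactly one left-hand side.
\begin{align*}
  1\colon&\ \mg(\suc(\suc(x)),\suc(\suc(y)),z) \to \mg(\suc(x),\suc(y),z) &
  4\colon&\ \mg(\zero,y,z) \to \zero\\
  2\colon&\ \mg(\suc(\zero),\suc(y),z) \to \mg(z,\zero,z) &
  5\colon&\ \mg(\suc(x),\zero,z) \to \zero\\
  3\colon&\ \mg(\suc(\suc(x)),\suc(\zero),z) \to \mg(\zero,z,z)
\end{align*}
Declare $\zero$ and $\suc$ as in Example~\ref{ex:2}. For the result type
$\Nat^{\vec q}$, give $\mg$ the cost $1$ and the argument types
\begin{equation*}
  X := \Nat^1 \times \Nat^0 \times \Nat^0 \ \text{ if $\lfloor q_1 \rfloor$ is even},
  \qquad
  Y := \Nat^0 \times \Nat^1 \times \Nat^0 \ \text{ if $\lfloor q_1 \rfloor$ is odd}.
\end{equation*}
Since $\vec q+1 \geqslant \vec q$, rule \rn{sub-r} lets us type a call of $\mg$
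with either $X$ or $Y$, at cost $1$ and at any result type.

We check Definition~\ref{d:welltyped}, in which the available cost is now
$k_1+k_2+k_3$. In rule~1 this is at least $2$ by~\eqref{eq:numeral}, and the
variable in the argument of type $\Nat^1$ has a type $\geqslant \Nat^1$. That
suffices to type the right-hand side with the same declaration as the
left-hand side. In rules~2 and~3 at least $1$ is available. Their right-hand
sides can be typed at cost $1$, using $Y$ and $X$ respectively, with $z$
shared at $\Nat^0$. The right-hand sides of rules~4 and~5 cost nothing. Hence
$\RS_2$ is well-typed.

Now fix any result type. Each of the interpretations in question maps
$\mg(\suc^i(\zero),\suc^j(\zero),\suc^m(\zero))$ to $p+a(i)+b(j)+c(m)$, for a
constant $p$ and functions $a,b,c\colon \N \to \N$. If rules~2, 3 and~1 were
oriented at this type, then for all $m$ we would have
\begin{gather*}
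  a(1)+b(1) > a(m)+b(0), \qquad a(2)+b(1) > a(0)+b(m),\\
  a(m+2)+b(m+2) > a(m+1)+b(m+1).
\end{gather*}
The first two inequalities say that $a+b$ is bounded, and the third says that
it is unbounded.
\end{proof}

\paragraph{Partial signatures}

The queue example of~\cite{HM14} lists just one declaration for each defined
symbol, so that $\Phi(t : C)$ is not always defined. Our argument covers this
case too. Lemmas~\ref{l:label} and~\ref{l:step} use existence and uniqueness of
declarations only for constructors. The conclusion of Lemma~\ref{l:least}
holds whenever $\Phi(t : C)$ is defined. Indeed, the root label of a labelling
at $C$ is then componentwise at least the declaration for $C$: it is the same
declaration for a defined symbol, and superposition applies for a constructor.
The claim follows by induction on $t$. Hence
$\inter{l\sigma}{C} \geqslant \inter{r\sigma}{C}+1$ whenever both sides are
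defined.

\section{Conclusion}
\label{Conclusion}

We have derived the theorem of Hofmann and Moser from the fact that a typed
term can be labelled, and that rewriting makes the labelling cheaper. The
typing rules are examined once, by a purely syntactic induction. Copying is
harmless because only values are copied, and their potential is additive in
the annotation.

The labels also separate the two claims of the theorem. The complexity bound
needs only some labelling of each reduct, and so it holds for every signature.
Orientation by the induced interpretation compares canonical labellings, and
this is where monotonicity enters. We leave open whether a similar argument
applies to the multivariate system of~\cite{HM15}, in which potential is not a
sum of separate contributions from the arguments.

\end{document}
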